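\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The optimal exponent for products of normal subsets]{The optimal exponent for products of normal subsets in finite simple groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'oti and Pyber proved that normal subsets $S_1,\ldots,S_k$ of a non-abelian finite simple group $G$ satisfy $S_1\cdots S_k=G$ provided that $\prod|S_i|\geq|G|^c$, where $c$ is an unspecified absolute constant. We show that $c=3+\epsilon$ suffices once the rank of $G$ is large in terms of $\epsilon$. The number $3$ is best possible for alternating groups and for each family of classical groups. The proof also yields a sharp form of a character bound of Guralnick, Larsen and Tiep.
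\end{abstract}
\maketitle

\section{Introduction}

A subset of a group is normal if it is invariant under conjugation. Let $G$ be a non-abelian finite simple group. Liebeck and Shalev \cite{LS} proved that a normal subset $S$ with $|S|>1$ satisfies $S^k=G$ as soon as $|S|^k\geq|G|^c$, for an absolute constant $c$. Mar\'oti and Pyber \cite{MP} extended this to different normal subsets, as conjectured by Gill, Pyber and Szab\'o \cite{GPSz}.

\begin{theorem}[Mar\'oti, Pyber]
There is a constant $c$ such that $S_1\cdots S_k=G$ for all normal subsets $S_1,\ldots,S_k$ of $G$ with $\prod|S_i|\geq|G|^c$.
\end{theorem}

No value of $c$ is given in \cite{MP}, where a small constant is asked for. The work of Rodgers \cite{R} gives the exponent $6+o(1)$ for classes of symmetric groups, and Rodgers and Saxl \cite{RS} obtain $12$ for classes of $\mathrm{PSL}(n,q)$. Products of four and of three large classes of alternating groups were later treated by Garonzi and Mar\'oti \cite{GM} and by Dona \cite{D}. There are now also versions for conjugates of arbitrary subsets, due to Gill, Lifshitz, Pyber, Szab\'o \cite{GLPS} and Lifshitz \cite{Lif}, again with unspecified constants.

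We determine the best exponent for groups of large rank. The rank of $\Alt(n)$ is taken to be $n$.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is an $r$ with the following property. If $G$ is an alternating group or a finite simple group of Lie type, of rank at least $r$, and $S_1,\ldots,S_k$ are normal subsets of $G$ with
$$\prod_{i=1}^k|S_i|\geq|G|^{3+\epsilon},$$
then $S_1\cdots S_k=G$. The number $3$ cannot be decreased for the alternating groups, nor for any one family of classical groups.
\end{theorem}

In particular, the constant in the theorem of Liebeck and Shalev may be taken to be $3+\epsilon$ in large rank. Theorem \ref{main} is uniform in the field of definition.

The case $k=4$ requires a new character estimate. Guralnick, Larsen and Tiep \cite{GLT} showed that in a classical group $|\chi(g)|\leq\chi(1)^\epsilon$ whenever $|C_G(g)|\leq|G|^\delta$, with $\delta=\delta(\epsilon)$ very small. We prove that $\delta$ is asymptotically $\epsilon^2$ for $\epsilon\leq1/2$.

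\begin{theorem}\label{char}
Let $\epsilon>0$ and let $G$ be a classical simple group of sufficiently large rank in terms of $\epsilon$. If $0\leq\gamma\leq1/2$ and $|C_G(g)|\leq|G|^{\gamma^2}$, then $|\chi(g)|\leq\chi(1)^{\gamma+\epsilon}$ for all $\chi\in\Irr(G)$.
\end{theorem}

The exponent $\gamma$ is attained asymptotically by the non-trivial constituent of the permutation character of $\mathrm{PSL}(n,q)$ on points, at an element which fixes a subspace of dimension about $\gamma n$ pointwise and is irreducible on a complement.

Our proofs use the character bounds of \cite{GLT}, of Larsen and Tiep \cite{LT}, and of Larsen and Shalev \cite{LaS}. The idea of bounding characters by means of a random walk comes from \cite{LT}. We combine it with a maximum principle and with the $U$-rank of Gurevich and Howe \cite{GH}. Products of five or more classes are handled by cancelling common blocks, a device which appears for two factors in \cite{LT} and \cite{Sh}. The way in which we lower the dimension is modelled on the algorithm of Katz \cite{Katz}.

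Groups of Lie type of bounded rank are not covered by Theorem \ref{main}, and we do not compute $r$. We do not know whether the condition on the rank may be replaced by the condition that $|G|$ be large.

\section{Conjugacy classes}

We first pass from normal subsets to classes, using \cite[Proposition 2.1]{LSS}.

\begin{lemma}[Liebeck, Schul, Shalev]
Let $\eta>0$. A finite simple group of sufficiently large rank has at most $m^\eta$ conjugacy classes of size at most $m$, for every $m$.
\end{lemma}

If the largest class in a normal set $S$ has size $m$, then $|S|\leq m^{1+\eta}$. After decreasing $\epsilon$, we may therefore assume that each $S_i$ in Theorem \ref{main} is a non-trivial conjugacy class $C_i$. We may also discard factors, since the whole product is $G$ if a subproduct is.

The following is \cite[Corollary 2.7]{LS2} together with \cite[Theorem 1.2]{LS3}.

\begin{lemma}[Liebeck, Shalev]\label{zeta}
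Fix $t>0$. For alternating groups and quasisimple classical groups, $\sum_{\chi\neq1}\chi(1)^{-t}\to0$ as the rank tends to infinity.
\end{lemma}

\section{Alternating groups}

Here we prove the covering statement of Theorem \ref{main} for $G=\Alt(n)$. For a permutation, or for its class, let $\delta$ be $n$ minus the number of cycles (fixed points included). We need \cite[Theorem 2.3]{R} and a consequence of \cite[Section 4]{EKS}.

\begin{lemma}[Rodgers]\label{rod}
Let $n\geq5$. Classes of $\Sym(n)$ which lie in $\Alt(n)$ and satisfy $\sum\delta(C_i)>3(n-2)$ have product $\Alt(n)$.
\end{lemma}

\begin{lemma}[Edmonds, Kulkarni, Stong]\label{eks}
Let $C,D$ be classes of $\Sym(n)$. If $\delta(C)+\delta(D)\leq n-1$, then $CD$ contains an element with $\delta=\delta(C)+\delta(D)$. Otherwise it contains an element with $\delta\geq n-2$.
\end{lemma}

Fix $\eta>0$ much smaller than $\epsilon$, and call $C_i$ small if $\delta(C_i)<n^{1-\eta}$ and large otherwise. Let $An$ be the sum of $\delta(C_i)$ over the large classes. Write the sum over the small classes as $(T+U)n$, where $Tn$ is the total number of $2$-cycles.

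A large class has size at most $\binom{n^2}{\delta}\leq(\mathrm{e}n^{1+\eta})^\delta$. A class moving $s$ points has size at most $n^s$. Hence
\begin{equation}\label{alt}
A+2T+3U/2>3+\epsilon/2.
\end{equation}
By discarding classes we may assume that $A\leq5$. Let $C_0$ be any class of $G$. We must show that $1\in C_0C_1\cdots C_k$.

A class of $G$ which is not a class of $\Sym(n)$ is called split. Its cycles have distinct lengths, so there are at most $\sqrt{2n}$ of them. Thus only boundedly many $C_i$ are split. Replacing these by their $\Sym(n)$-classes alters a product by a factor moving $O(1)$ points.

\emph{Case 1: $T+U\leq\epsilon/8$.} Discard the small classes. Then $A>3+\epsilon/4$. If at most one of $C_0,\ldots,C_k$ is split, apply Lemma \ref{rod} and, if necessary, conjugate the solution by an odd permutation.

If two are split, then by Lemma \ref{eks} the product of all the others contains a class with $O(1)$ cycles. We now have three classes, each with centralizers of order $\exp(O(\sqrt n\log n))$ and with $O(1)$ cycles of length below $6$. On such classes $|\chi|\leq\chi(1)^{1/6+o(1)}$ for $\chi\in\Irr(\Sym(n))$, by \cite[Theorem 1.2]{LaS}. The characters of $G$ which do not extend to $\Sym(n)$ have exponentially large degree, so the centralizer bound gives the same estimate for them. The Frobenius formula and Lemma \ref{zeta} finish this case.

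\emph{Case 2: $T+U>\epsilon/8$.} Let $m=\lfloor\eta n\rfloor$, and set aside small classes with $\sum\delta=3m+o(n)$ and $\sum\delta\geq3m$. By Lemma \ref{rod} for $\Alt(m)$, their product contains every even permutation moving at most $m$ points. Count $C_0$ among the large classes. The classes not set aside satisfy \eqref{alt} with $\epsilon/4$ in place of $\epsilon/2$. It is enough to find an element moving $o(n)$ points in their product, and for this we may work in $\Sym(n)$. Small classes which are not needed can all be placed on one set of $2n^{1-\eta}$ points.

By Lemma \ref{eks}, an element with $\delta=an$ can be made into an $n$-cycle, up to a transposition, using small classes of total $\delta$ at most $(1-a+o(1))n$. In the other direction, if a class $D$ moves at most $\ell$ points, then its product with an $\ell$-cycle contains an $(\ell-\delta(D))$-cycle: place the cycles of $D$ backwards on disjoint intervals. So an $\ell$-cycle can be cut down to $o(n)$ points using small classes of total $\delta$ at most $\ell$.

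Merge the large classes by Lemma \ref{eks} until we have $j$ classes, with $\delta=a_1n\geq\dots\geq a_jn$ and $\sum a_i=A$, any two of which have total $\delta$ at least $n$.

If $j\geq4$, we make two $n$-cycles and cancel them. For $j=2,3$ we use $T+U>(3-A)/2+\epsilon/8$. If $j=3$, we make an $n$-cycle from the last two classes and cut it by the first. The remaining cost is $1-a_1\leq(3-A)/3$. If $j=2$, we complete the first class to an $n$-cycle, cut by the second and then cut by small classes. The cost is $2-A+o(1)\leq(3-A)/2+o(1)$.

Let $j=1$, and let $w$ lie in the large class. If $T+U>2-A+\epsilon/16$, we complete $w$ to an $n$-cycle and cut. Otherwise the inequality \eqref{alt}, with $\epsilon/4$, gives $2T+U>2+3\epsilon/8$, and so $T>A$. Change $w$ on $o(n)$ points, without increasing $\delta(w)$, so that it fixes pointwise a set $X$ of $2n^{1-\eta}$ points. Take the small classes in turn. Put their cycles of length at least $3$ inside $X$, and put their $2$-cycles on disjoint pairs $\{i,iw'\}$, where $w'$ is the current product restricted to the complement of $X$. This is possible while $w'$ moves more than $3n^{1-\eta}$ points, and each $2$-cycle lowers $\delta(w')$ by one. Since $T>A$, we arrive at an element moving $o(n)$ points.

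\section{Character bounds}

The goal of this section is Theorem \ref{char} and a criterion for a product of classes to contain $1$.

Let $V$ be the natural $n$-dimensional module, over a field $F$, of a classical group. Let $I=I(V)$ be $\GL_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{Sp}_n(q)$ or $\mathrm{O}_n(q)$, and let $\Omega=\Omega(V)=I'$. We always assume that $n$ is large. Put $e=1$ in the linear case and $e=2$ otherwise, and define $\bq$ by $|F|=\bq^e$.

For $\lambda\in\overline F$ let $\mu_{\lambda,l}(g)$ be the number of Jordan blocks of $g$ with eigenvalue $\lambda$ and size at least $l$. These numbers have sum $n$. A perturbation of rank $s$ changes each of them by at most $s$. Put
$$m(g)=\max\mu_{\lambda,l}(g),\qquad c(g)=\sum\mu_{\lambda,l}(g)^2,\qquad\gamma(g)=\sqrt{c(g)}/n.$$
We have $|I|=\bq^{n^2+O(n)}$ and $|C_I(g)|=\bq^{c(g)+O(n)}$, see \cite{W,H}. The group $\Omega$ has $\bq^{O(n)}$ classes \cite{LP}.

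We quote \cite[Theorem 1.3]{GLT} and the main theorem of \cite{LT}.

\begin{lemma}[Guralnick, Larsen, Tiep]\label{glt}
For every $\eta>0$ there is $\delta>0$ such that $|\chi(g)|\leq\chi(1)^\eta$ whenever $\Omega\leq H\leq I$, $\chi\in\Irr(H)$, $g\in H$ and $|C_H(g)|\leq|H|^\delta$.
\end{lemma}

\begin{lemma}[Larsen, Tiep]\label{lt}
There is an absolute constant $c_0>0$ such that $|\chi(g)|\leq\chi(1)^{1-c_0\log|g^\Omega|/\log|\Omega|}$ for all $\chi\in\Irr(\Omega)$ and $g\in\Omega$.
\end{lemma}

In the linear case let $\omega(u,v)=1+v(\cdot)u$, where $u\in V$, $v\in V^*$ and $v(u)=0$. Otherwise let $\omega(u,v)$ be the isometry $1+\langle\cdot,v\rangle u\pm\langle\cdot,u\rangle v$, where $u$ and $v$ lie in a totally singular subspace. Let $\omega$ be the random element obtained by choosing $(u,v)$ uniformly subject to $\rk(\omega-1)=e$. The admissible pairs form one $\Omega$-orbit, and their proportion among all pairs is $|F|^{-O(1)}$.

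\begin{lemma}\label{drift}
Fix $\xi>0$ and put $x(g)=\big(\sum(\mu_{\lambda,l}(g)-\xi n)_+^2\big)^{1/2}$. For $g\in I$ we have $x(g\omega)-x(g)=O(1)$ and
$$\E\,\bq^{\,x(g)(x(g\omega)-x(g))}\leq\bq^{-e\,x(g)+O(1)},$$
with constants depending only on $\xi$.
\end{lemma}

\begin{proof}
Put $a_{\lambda,l}=(\mu_{\lambda,l}(g)-\xi n)_+$, and let $\Delta$ denote the change on passing from $g$ to $g\omega$. At most $1/\xi$ of the $a_{\lambda,l}$ are non-zero. This gives the first claim, and also $x(g)\Delta x\leq\sum a_{\lambda,l}\Delta\mu_{\lambda,l}+O(1)$. As $\sum a_{\lambda,l}\geq x(g)$, it suffices to prove
\begin{equation}\label{dr}
\E\,\bq^{\,\sum a_{\lambda,l}(\Delta\mu_{\lambda,l}+e)}\leq\bq^{O(1)}.
\end{equation}

Regard $V$ as an $F[T]$-module via $g$, and let $p$ be a polynomial of degree $d$. Telescoping gives $p(g\omega)=p(g)+BC$, where $B$ has $ed$ columns. Modulo $p(g)V$, these columns span the submodule generated by the image of $\omega-1$. Write the dimension of this submodule as $ed-D_p$. Define $D_p'$ in the same way from $V^*$ and the rows of $C$. The inequality
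$$\rk(M+BC)+ed=\rk\begin{pmatrix}M&B\\C&-1\end{pmatrix}\geq\rk\begin{pmatrix}M&B\end{pmatrix}+\rk\begin{pmatrix}M\\C\end{pmatrix}-\rk M$$
with $M=p(g)$ shows that $\Delta\dim\ker p\leq-ed+D_p+D_p'$.

For an irreducible $f$ with root $\lambda$ put $b_{f,l}=a_{\lambda,l}-a_{\lambda,l+1}\geq0$. By partial summation, the exponent in \eqref{dr} is at most $\sum b_{f,l}(D_{f^l}+D'_{f^l})$. At the cost of a factor $|F|^{O(1)}$, we may take $u$ and $v$ to be independent and uniform.

Consider first one uniform vector $u$, in any module whose numbers $\mu_{\lambda,l}$ are at least $a_{\lambda,l}$. Let $D_p(u)$ be $\deg p$ minus the dimension of the submodule that $u$ generates modulo $p$. We claim that
\begin{equation}\label{one}
\E\,|F|^{\sum b_{f,l}D_{f^l}(u)}=O(1).
\end{equation}
Different $f$ contribute independently, so fix $f$ and decompose the $f$-primary part into cyclic summands. Let $w_l\leq l$ be maximal such that $f^{w_l}$ divides the components of $u$ in all summands of length at least $l$. Then $D_{f^l}(u)\leq w_l\deg f$ and $0=w_0\leq w_1\leq\cdots$. Only $l\leq1/\xi$ matters, so there are $O(1)$ possible sequences. Each has probability at most $|F|^{-\deg f\sum\mu_{\lambda,l}(w_l-w_{l-1})}$. Since $\sum b_{f,l}w_l=\sum a_{\lambda,l}(w_l-w_{l-1})$, the claim follows.

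In the linear case, \eqref{one} for $u$ and for $v$ gives \eqref{dr}. In the other cases the form identifies $V^*$ with $V$, so $\sum b_{f,l}D'_{f^l}=\sum b_{f,l}D_{f^l}$, and $\bq^2=|F|$. Moreover $D_p$ is the sum of $D_p(u)$, computed in $V$, and $D_p(v)$, computed in $V/F[T]u$. Passing to this quotient lowers each $\mu_{\lambda,l}$ by at most one. So we may apply \eqref{one} twice.
\end{proof}

The next result contains Theorem \ref{char}, since $2\gamma^2\leq\gamma$ for $\gamma\leq1/2$.

\begin{proposition}\label{bound}
Let $\epsilon>0$, let $n$ be large in terms of $\epsilon$, and let $\Omega\leq H\leq I$. Suppose that $\chi\in\Irr(H)$ is irreducible on $\Omega$. Then there is $\beta\in[0,1]$ such that
$$|\chi(g)|\leq\chi(1)^{(1-\beta)\gamma(g)+2\beta\gamma(g)^2+\epsilon}\qquad\text{for all }g\in H.$$
\end{proposition}

\begin{proof}
We may assume that $\chi(1)>1$. Let $L$ be a maximal totally singular subspace, or a subspace of dimension $\lfloor n/2\rfloor$ in the linear case. The $\omega(u,v)$ with $u\in L$ and $v\in L$ (respectively $v\in L^\perp$) generate an abelian group $N$. For $\psi\in\Irr(N)$, the function $\psi(\omega(u,v))$ is a fixed additive character of $F$ evaluated at a bilinear or sesquilinear form $B_\psi(u,v)$. Its average over $u,v$ is $|F|^{-\rk B_\psi}$.

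Let $r\geq1$ be the largest rank of $B_\psi$ among the constituents $\psi$ of $\chi|_N$. Counting the forms in an orbit of the stabilizer of $L$ gives
\begin{equation}\label{deg}
A:=\log_{\bq}\chi(1)\geq r(n-r)-O(r).
\end{equation}
Fix $\eta$ much smaller than $\epsilon$. If $r>(1/2-\eta)n$, then \eqref{deg} and $|\chi(g)|\leq|C_H(g)|^{1/2}$ give the result with $\beta=1$.

Assume that $r\leq(1/2-\eta)n$. By Schur's lemma, $\E\chi(g\omega)=\theta\chi(g)$ with $\theta=\E\chi(\omega)/\chi(1)$. Among the pairs $(u,v)$ above, the proportion with $\rk(\omega-1)<e$ is at most $|F|^{-n/2+O(1)}$. Hence $\theta\geq(1-o(1))\bq^{-er}$.

By Lemma \ref{glt} there is $\delta\in(0,1)$ such that $|\chi(g)|\leq\chi(1)^\eta$ when $c(g)\leq2\delta^2n^2$. Define $x(g)$ with $\xi=\eta\delta^2/10$, so that $x(g)^2\leq c(g)\leq x(g)^2+2\xi n^2$. Put $j=(1+\eta)r$ and
$$\Phi(x)=\min_{t\geq0}\big(jt+(x-t)^2/2\big)=\begin{cases}x^2/2&\text{if }x\leq j,\\jx-j^2/2&\text{if }x\geq j.\end{cases}$$
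Choose $g\in H$ maximizing $|\chi(g)|\bq^{-\Phi(x(g))}$.

Suppose that $x(g)$ exceeds $\max(j,\delta n)$ by a large constant. By maximality, Lemma \ref{drift} and Jensen's inequality,
$$\theta\leq\E\,\bq^{\,j(x(g\omega)-x(g))}\leq\bq^{-ej+O(j/x(g))}=\bq^{-(1-o(1))ej}.$$
This contradicts the lower bound for $\theta$.

So either $x(g)\leq\delta n+O(1)$, and $|\chi(g)|\leq\chi(1)^\eta$, or $\delta n\leq x(g)\leq j+O(1)$. In the second case $A\geq\delta n^2/5$, and the centralizer bound gives $|\chi(g)|\leq\bq^{\Phi(x(g))+\xi n^2+O(n)}$. In both cases the maximum is at most $\chi(1)^\eta$. Thus for every $g$, with $\gamma=\gamma(g)$,
$$\log_\bq|\chi(g)|\leq\eta A+\Phi(\gamma n).$$
Taking $t=\gamma(n-2r)$ and $\beta=r/(n-r)$, we get
$$\Phi(\gamma n)\leq(1+\eta)\,r(n-r)\big((1-\beta)\gamma+2\beta\gamma^2\big).$$
Now use \eqref{deg}.
\end{proof}

Call $(g_1,\ldots,g_k)\in I^k$ \emph{admissible} if $g_1\cdots g_k\in\Omega$ and, in the symplectic and orthogonal cases, each $g_i$ is in $\Omega$. Call it \emph{solvable} if $1\in g_1^\Omega\cdots g_k^\Omega$.

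\begin{lemma}\label{crit}
Fix $k$ and $\epsilon>0$. There is $\delta>0$ such that, for large $n$, an admissible tuple is solvable in each of the following cases, where $\gamma_i=\gamma(g_i)$.
\begin{enumerate}
\item[(i)] $\sum\gamma_i\leq k-2-\epsilon$ and $\sum2\gamma_i^2\leq k-2-\epsilon$.
\item[(ii)] $k=3$, $\gamma_1,\gamma_2\leq\delta$ and $\gamma_3^2\leq1-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\langle\Omega,g_1,\ldots,g_k\rangle$, so that $H/\Omega$ is cyclic. The probability that random $\Omega$-conjugates of the $g_i$ have product $1$ is
$$\frac1{|\Omega|}\sum_\chi\frac{\chi(g_1)\cdots\chi(g_k)}{\chi(1)^{k-2}},$$
where $\chi$ runs over one extension to $H$ of each $H$-invariant member of $\Irr(\Omega)$. The trivial character contributes $1$ to the sum. So (i) follows from Proposition \ref{bound} and Lemma \ref{zeta}.

For (ii) write $g=g_3$. We have $|\chi(g)|^2/\chi(1)=\E_{t\in\Omega}\,\chi(g^{-1}g^t)$. The element $g^{-1}g^t$ is uniform on a set of size $|g^\Omega|$. So it lies in an $\Omega$-class of size below $|g^\Omega|^{1/2}$ with probability at most $\bq^{O(n)}|g^\Omega|^{-1/2}$. Lemma \ref{lt} now gives $|\chi(g)|\leq\chi(1)^{1-\epsilon'}$ for some $\epsilon'=\epsilon'(\epsilon)>0$. Apply Lemma \ref{glt} with $\eta=\epsilon'/3$ to $g_1$ and $g_2$, and use Lemma \ref{zeta}.
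\end{proof}

\section{Large matrices}

In this section $K$ is an algebraically closed field. We study products of classes of $\GL_N(K)$ up to errors of rank $o(N)$.

The starting point is a sufficient condition in the Deligne--Simpson problem, valid in every characteristic. The character estimate in its proof is of the kind obtained in \cite{BLST}.

\begin{lemma}\label{dsp}
Let $g_1,g_2,g_3\in\GL_N(K)$ satisfy $\det(g_1g_2g_3)=1$ and $\sum m(g_i)\leq N-3$. Then some conjugates of the $g_i$ have product $1$.
\end{lemma}

\begin{proof}
For fixed $N$ this is a first order statement, so we may take $K=\overline{\mathbb F}_p$. We work in $\GL_N(q)$, where $q$ is large and $\mathbb F_q$ contains all the eigenvalues. Implied constants depend on $N$ only. We claim that if $g$ has its eigenvalues in $\mathbb F_q$, then
\begin{equation}\label{gl}
|\chi(g)|\ll\chi(1)^{m(g)/N}\qquad\text{for all }\chi\in\Irr(\GL_N(q)).
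\end{equation}

Let $W=\Sym(N)$. By \cite{LuS} we have $\chi=\pm|W'|^{-1}\sum_{w\in W'}\tilde\varphi(ww_1)R_{T_{ww_1}}(\vartheta)$. Here $W'$ is a Young subgroup normalized by $w_1$, the character $\tilde\varphi$ extends some $\varphi\in\Irr(W')$, and $\vartheta$ is a linear character of the corresponding twisted Levi subgroup. Let $\Lambda$ be the partition of $N$ formed by all parts of the partitions labelling $\varphi$. Then $\chi(1)\asymp q^{(N^2-\|\Lambda\|^2)/2}$, and $\varphi$ occurs in the permutation character of $W'$ on the cosets of the Young subgroup $W_\Lambda$.

Let $g=su$ be the Jordan decomposition, and let $C$ be the centralizer of $s$, with Weyl group $W_C$. The Deligne--Lusztig character formula gives $\chi(g)=\sum a_\kappa\chi_\kappa(u)$ with $a_\kappa\ll1$, where $\chi_\kappa$ is the unipotent character of $C$ labelled by $\kappa\in\Irr(W_C)$. The coefficient $a_\kappa$ is a combination of sums of $\tilde\varphi\kappa^x$ over cosets of the groups $W'\cap W_C^x$. So it vanishes unless $\kappa$ occurs in the permutation character of $W_C$ on $W/W_\Lambda$. In that case $\chi_\kappa$ occurs in the permutation character of $C$ on the $s$-invariant flags of type $\Lambda$. All the $\chi_\kappa(u)$ are non-negative \cite[Chapters III and IV]{Mac}. Hence $|\chi(g)|\ll\pi$, where $\pi$ is the number of $g$-invariant flags of type $\Lambda$.

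List the $\mu_{\lambda,l}(g)$ as a vector $\mu=(\mu_i)$. By the theory of Hall polynomials \cite[II.4]{Mac}, the number of invariant flags whose successive quotients have vectors $A_j$ is $O(q^E)$ with $2E=\|\mu\|^2-\sum\|A_j\|^2$. It is zero unless $\sum A_j$ dominates $\mu$. Applying one doubly stochastic matrix to all the $A_j$, we may assume that $\sum A_j=\mu$; this does not decrease $E$. Let $p_i$ be the probability vector $(A_{j,i}/\mu_i)_j$. The function $\phi(p)=1-\|p\|^2$ is non-negative and concave, so
$$2E=\sum\mu_i^2\phi(p_i)\leq m(g)N\phi(\Lambda/N)=\frac{m(g)}N(N^2-\|\Lambda\|^2).$$
This proves \eqref{gl}.

In the sum $\sum_\chi\chi(g_1)\chi(g_2)\chi(g_3)/\chi(1)$ the linear characters contribute $q-1$. There are $O(q^L)$ characters for which $\Lambda$ has $L\geq2$ parts, and their degrees are $\gg q^{(L-1)N/2}$. By \eqref{gl} they contribute $O(q^{L-3(L-1)/2})=O(q^{1/2})$. So the sum is non-zero.
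\end{proof}

A \emph{type} $x$ consists of real \emph{entries} $\mu_{\lambda,l}(x)\geq0$, indexed by $\lambda\in K^*$ and $l\geq1$ and non-increasing in $l$, together with a \emph{regular mass} $R(x)\geq0$. Its \emph{mass} $|x|=R(x)+\sum\mu_{\lambda,l}(x)$ is required to be finite. Types are added (written $\oplus$) and scaled coordinatewise, so we may speak of summands. The distance between two types is the largest difference of entries plus the difference of masses.

A matrix $u\in\GL_N(K)$ has the type $\tp(u)$ of mass $1$ with entries $\mu_{\lambda,l}(u)/N$. Every type of mass $1$ is a limit of these, the regular mass being approximated by distinct eigenvalues. Inverting or rescaling eigenvalues gives types $x^{-1}$ and $\lambda x$.

Let $m(x)\geq\nu(x)$ be the two largest entries of $x$. Put $\sigma(x)=|x|-m(x)$ and $c(x)=\sum\mu_{\lambda,l}(x)^2$. A \emph{leading eigenvalue} is a $\lambda$ with $\mu_{\lambda,1}(x)=m(x)$. We call $x$
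\begin{itemize}
\item \emph{regular}, written $\reg$, if all entries vanish;
\item \emph{pure} if $\nu(x)=0$, and \emph{scalar} if moreover $R(x)=0$;
\item \emph{quadratic} if $R(x)=0$ and exactly two entries are non-zero.
\end{itemize}
The mass of $\reg$ will be clear from the context. A scalar summand of any mass up to $m(x)-\nu(x)$ can be removed from $x$, and this lowers $m(x)$ by that mass. Let $x[t]$ be the summand of $x$ with entries $(\mu_{\lambda,l}(x)-t)_+$ and no regular mass.

Types $x,y,z$ of the same mass $M$ are \emph{compatible} if there are $u_1,u_2,u_3\in\GL_N(K)$, for $N\to\infty$, with $u_1u_2u_3=1$ and $M\tp(u_i)\to x,y,z$ respectively. Compatibility is symmetric and is preserved by sums and limits. We write $w\in x*y$ if $x,y,w^{-1}$ are compatible.

Two sequences of matrices with the same limit type are conjugate up to rank $o(N)$. Indeed, after cancelling common Jordan blocks both have $o(N)$ invariant factors, so both are within rank $o(N)$ of a conjugate of the cyclic shift. Hence the classes of two of the three approximating sequences may be prescribed.

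Lemma \ref{dsp} gives the following, since $o(N)$ eigenvalues may be changed freely.

\begin{corollary}\label{comp}
Types $x,y,z$ of mass $M$ with $m(x)+m(y)+m(z)\leq M$ are compatible.
\end{corollary}

Let $x,y$ have the same mass, say $1$, and let $s=\sigma(y)\leq\sigma(x)$. Let $\lambda$ be a leading eigenvalue of $y$, and put $x\circ y=y\circ x=\lambda x[s]\oplus\reg$, of mass $1$. Thus $\sigma(x\circ y)=\min(1,\sigma(x)+\sigma(y))$.

We say that the pair is \emph{short} if $\sigma(x)+\sigma(y)\leq1$. Otherwise it is \emph{long}, with \emph{excess} $\sigma(x)+\sigma(y)-1$. For $s+\nu(y)\leq D\leq1$, let $y\langle D\rangle$ be obtained from $y$ by removing a scalar summand with eigenvalue $\lambda$ and mass $1-D$. Then $m(y\langle D\rangle)=D-s$.

\begin{lemma}\label{merge}
We have $x\circ y\in x*y$. If the pair is short, then $R(x\circ y)\geq2s$.
\end{lemma}

\begin{proof}
For a long pair use Corollary \ref{comp}. For a short pair write $x=x[s]\oplus x'$. Both $m(x)$ and $\sigma(x)$ are at least $s$, so $x'$ has mass $D\geq2s$, and $m(x')=s$. Corollary \ref{comp} gives $\reg\in x'*y\langle D\rangle$, and the rest of $y$ is scalar.
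\end{proof}

The next lemma says that a summand of the product may be replaced, almost entirely, by a prescribed approximating matrix.

\begin{lemma}\label{steer}
Suppose also that $s>0$ and that $x,y$ are not both quadratic. Let $p=p'\oplus p''$ have mass $1$. If the pair is short, assume that $p=x\circ y$. If it is long, assume that $p'$ is regular and that $m(p'')$ is less than the excess. Let $|p''|\tp(u_N)\to p''$ and $0<\tau<1$. Then for large $N$ the set $x*y$ contains a type
$$(1-\tau)|p''|\tp(u_N)\oplus\tilde p$$
with $\tilde p$ within $O(\tau)$ of $p'$.
\end{lemma}

\begin{proof}
For a long pair take $\tilde p$ regular and use Corollary \ref{comp}.

Let the pair be short, and put $\ell=s+\nu(y)\leq2s$. For $0<t<s$ write $x=x[t]\oplus x'$ and $D(t)=|x'|$. The function $D(t)$ is concave and $D(s)\geq2s$. So $D(t)\geq2t$, with strict inequality unless $x$ is quadratic. Also $\ell<2s$ unless $y$ is quadratic. Hence $D=D(t)>t\ell/s$.

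Let $y'=y\langle D\rangle$ if $D\geq\ell$, and $y'=(D/\ell)\,y\langle\ell\rangle$ otherwise. Write $y=y'\oplus y''$. Then $s'=\sigma(y')$ exceeds $t$. By Corollary \ref{comp}, $x'*y'$ contains every type $w$ of mass $D$ with $m(w)\leq s'-t$. Put $f=x[t]\circ y''$. Then $f\oplus w\in x*y$ for all such $w$. As $t\to s$, we have $\sigma(y'')\to0$, $D\to R(p)$ and $f\oplus\reg\to p$.

Write $p''=f_0\oplus\reg$ with $R(f_0)=0$. The type $f_0$ has finitely many non-zero entries. Fix $t$ so close to $s$ that $(1-\tau/2)f_0$ is a summand of $f$, that $D>(1-\tau)R(p'')$, and that $f\oplus\reg$ is within $\tau$ of $p$. We can write $(1-\tau)|p''|\tp(u_N)=f_N\oplus w_N$, where $f_N$ is a summand of $f$ tending to $(1-\tau)f_0$. Then $m(w_N)\to0$ and $|w_N|\to(1-\tau)R(p'')$. For large $N$, take $w=w_N\oplus\reg$.
\end{proof}

The last lemma of this section will be used to lower the dimension.

\begin{lemma}\label{desc}
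We have $v\oplus\reg\in x*y$ in each of the following cases.
\begin{enumerate}
\item[(i)] $|x|=|y|=2s$, $m(x)=m(y)=s$ and $|v|\leq s-\min(\nu(x),\nu(y))$.
\item[(ii)] $|x|=|y|=3s$, $m(x)\leq s$, $\sigma(y)=s$ and $|v|\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a monic $S\times S$ matrix polynomial of degree $b$ with $P(0)$ invertible. Let $M_P$ be multiplication by $T$ on $K[T]^S/PK[T]^S$, identified with the vector polynomials of degree less than $b$. If $Q$ is another such polynomial and $\pi$ takes the coefficient of $T^{b-1}$, then $M_Q-M_P=(P-Q)\pi$. Moreover $\pi M_P^{-1}$ is $-P(0)^{-1}$ times the constant coefficient. Hence
$$M_P^{-1}M_Q=1+U\pi,\qquad U=M_P^{-1}(P-Q),\qquad1+\pi U=P(0)^{-1}Q(0).$$

We may assume that the leading eigenvalue of $y$ is $1$. Let $S\to\infty$, and let $Y\in\GL_S(K)$ approximate the type of $y$ on the image of $y-1$. This type is obtained by deleting the entry $\mu_{1,1}$; it has mass $s$ and largest entry $\nu(y)$. Let $B_1\in\GL_S(K)$ approximate the type $v\oplus\reg$ of mass $s$.

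We shall choose $P$ with $M_P$ approximating $x$, and $Q=(T-B_b)\cdots(T-B_1)$, such that
$$Q(0)=P(0)Y,\qquad m(B_i)=o(S)\ \text{ for }i\geq2,\qquad\dim\ker U=o(S).$$
Then $M_P^{-1}M_Q$ approximates $y$. Also $M_Q$ is block triangular with diagonal blocks $B_i$, so it approximates $v\oplus\reg$, as required.

(i) By symmetry we may assume that $|v|\leq s-\nu(y)$. Let $a$ be a leading eigenvalue of $x$. Take $P=(T-a)(T-A)$, where $A$ approximates $x$ on the image of $x-a$. By Corollary \ref{comp} we may conjugate $Y$ so that $m(YB_1^{-1})=o(S)$. We may then conjugate $Y$ and $B_1$ together so that $B_2=P(0)YB_1^{-1}$ has $m(B_2)=o(S)$.

If $Uz=0$, then $Pz=Qz$. Evaluating at $0$ and at $a$ gives $Yz=z$ and $(a-B_2)(a-B_1)z=0$. So $B_1z=az$ on a subspace of codimension $o(S)$ in $\ker U$. This subspace lies in an eigenspace of $YB_1^{-1}$, so $\dim\ker U=o(S)$.

(ii) By Rosenbrock's structure theorem \cite{Ros}, a matrix in $\GL_{3S}(K)$ with at most $S$ non-constant invariant factors is conjugate to $M_P$ for a monic cubic $P$. Choose $P$ in this way. Take $B_2$ generic and $B_3=-(-1)^{2}\,\widetilde B_3$ determined by $Q(0)=P(0)Y$, that is, $B_3=-P(0)YB_1^{-1}B_2^{-1}$. Then $B_2$ and $B_3$ each have distinct eigenvalues. The coefficient of $T^2$ in $P-Q$ is invertible, since this is already so for a generic scalar $B_2$. Thus $U$ is injective.
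\end{proof}

\section{Good tuples}

We now transfer the previous section to finite classical groups.

Fix one of the four kinds of classical group, a sequence of finite fields $F$, and a non-principal ultrafilter on the index set. All limits are taken along the ultrafilter, and statements about members of a sequence are meant for almost all members. Let $K$ be the algebraic closure of the ultraproduct of the fields.

Consider a sequence of spaces $V$ with $n=\dim V\to\infty$, and elements $g\in I(V)$. An element $\lambda\in K^*$ is a root of a sequence of irreducible polynomials $f$ of fixed degree. The \emph{type} of $g$ is the type $x$ of mass $1$ in which $\mu_{\lambda,l}(x)$ is the limit of $1/n$ times the number of elementary divisors $f^j$ of $g$ with $j\geq l$. We have $c(g)/n^2\to c(x)$.

For any type $x$, let $\bar x$ be obtained by averaging the entries over the roots of each $f$ and, except in the linear case, of its dual polynomial $f^*$. The type of an isometry satisfies $\bar x=x$. Averaging is linear, and it increases neither $c$ nor distances.

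A matrix $u\in\GL_N(K)$ is defined over a finite extension of the ultraproduct. So it gives a sequence of $F$-linear maps on spaces $L$ of fixed dimension. Let $H(u)$ be this map in the linear case, and the induced isometry of the hyperbolic space $L\oplus L^*$ otherwise. If the same extension is used, $H$ is multiplicative. An orthogonal sum of many copies of $H(u)$ has type $\overline{\tp(u)}$. In the symplectic and orthogonal cases, a sum of an even number of copies lies in $\Omega$.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] If $\theta\tp(u)$ is a summand of the type of $g$, then $g$ has an orthogonal summand of dimension $(\theta-o(1))n$ which is a sum of copies of $H(u)$.
\item[(ii)] For every type $x=\bar x$ of mass $1$ and every $\epsilon>0$ there is $\delta>0$ as follows. If $g,g'\in I(V)$ have types within $\delta$ of $x$, then $\rk(g^t-g')\leq\epsilon n$ for some $t\in\Omega$.
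\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear case is clear. Otherwise we use the classification of isometries \cite{W,H}. The space $V$ is an orthogonal sum of invariant subspaces $U$, each with one elementary divisor $f^l$ or with two, $f^l$ and $f^{*l}$. The number of isometry classes of $g|_U$ with given elementary divisors is bounded in terms of $\dim U$.

A sum of $M$ isometric copies of $U$ is $U\otimes F^M$, where $F^M$ carries the standard symmetric or Hermitian form. In every characteristic, $F^M$ contains two totally isotropic subspaces in duality, of dimension at least $M/2-1$. Hence all but two of the copies form a sum of copies of $H(g|_U)$. This depends only on the module $U$, and it splits according to the elementary divisors. So, for each of the finitely many $f^l$ which occur in $H(u)$, all but boundedly many of the corresponding blocks of $g$ lie in such hyperbolic summands. This gives (i).

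(ii) Given $\delta'>0$ and taking $\delta$ small, we can use (i) to split off isometric summands from $g$ and $g'$ so that both remainders have $m\leq\delta'n$. By Witt's lemma we may conjugate under $\Omega$ so that $g$ and $g'$ agree on this summand. Let $V_2$ be its complement. If $\dim V_2\leq\epsilon n$, we are done; in that case a conjugation in $I$ suffices, since $I$ is the product of $\Omega$ and a set of elements $t$ with $\rk(t-1)$ bounded. Otherwise move both remainders into $\Omega(V_2)$ by a change of bounded rank. Apply Lemma \ref{crit}(ii) in $V_2$ to the first remainder, the inverse of the second, and an element $h$ with $\rk(h-1)\sim(\epsilon/4)\dim V_2$. This is possible if $\delta'$ is small in terms of $\epsilon$.
\end{proof}

A tuple $(x_1,\ldots,x_k)$ of types of the same mass $M>0$ is \emph{good} if there is $\delta>0$ such that every sequence of admissible tuples, with types within $\delta$ of $\bar x_1/M,\ldots,\bar x_k/M$, is solvable. Goodness is an open condition. It does not depend on the order of the types, since $g_1g_2=g_2g_1^{g_2}$.

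\begin{lemma}\label{good}
\begin{enumerate}
\item[(i)] A tuple is good if the numbers $\gamma_i=\sqrt{c(x_i)}/M$ satisfy $\sum\gamma_i<k-2$ and $\sum2\gamma_i^2<k-2$.
\item[(ii)] The triple $(\reg,\reg,x)$ is good if $\sigma(x)>0$.
\item[(iii)] If $w\in x_1*x_2$ and $(w,x_3,\ldots,x_k)$ is good, then $(x_1,\ldots,x_k)$ is good.
\item[(iv)] If $(x_i)$ is good, $u_1\cdots u_k=1$ in $\GL_N(K)$ and $\theta\geq0$, then $(\theta\tp(u_i)\oplus x_i)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{crit}.

For (iii), choose $u_1,u_2$ whose types are close to $x_1,x_2$ and whose product has type close to $w$. Let sums of copies of $H(u_1)$ and $H(u_2)$ act on one subspace of $V$ of bounded codimension. By Lemma \ref{split}(ii), suitable $\Omega$-conjugates of $g_1$ and $g_2$ are close in rank to these two elements. So their product has type close to $\bar w$.

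For (iv), apply Lemma \ref{split}(i) with a slightly smaller $\theta$, taking the same even number of copies for each $i$. By Witt's lemma we may conjugate the $g_i$ under $\Omega$ so that they preserve one decomposition $V=V_1\perp V_2$ and have product $1$ on $V_1$. Their restrictions to $V_2$ form an admissible tuple whose types are close to the normalized $\bar x_i$. Hence this tuple is solvable.
\end{proof}

\section{Classical simple groups}

This section completes the proof of the covering statement. In the two propositions, $x_1,\ldots,x_k$ are types of mass $1$, ordered so that the numbers $\sigma_i=\sigma(x_i)$ are non-increasing.

\begin{proposition}\label{five}
Suppose that $k=5$, $\sigma_5>0$ and $\sum\sigma_i>2$, and that at most one $x_i$ is quadratic. Then the tuple is good.
\end{proposition}

\begin{proof}
We divide the types into two pairs $P_1,P_2$ and a single type $y$, according to the first of the following cases which applies.
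\begin{enumerate}
\item[(A1)] If $\nu(x_3)>\sigma_4$, then $y=x_3$, $P_1=\{x_1,x_2\}$ and $P_2=\{x_4,x_5\}$.
\item[(A2)] If $\sigma_1+\sigma_2\leq1$ and $\nu(x_1)>\sigma_2$, then $y=x_1$, $P_1=\{x_2,x_3\}$ and $P_2=\{x_4,x_5\}$.
\item[(B)] Otherwise $y=x_5$, $P_1=\{x_1,x_2\}$ and $P_2=\{x_3,x_4\}$.
\end{enumerate}
Let $p_i$ be the $\circ$-product of $P_i$, and let $R=R(y)$. If $P_1$ is long, let $o$ be its excess. The hypothesis $\sum\sigma_i>2$ gives
\begin{equation}\label{slack}
\begin{aligned}
m(p_1)+m(p_2)+m(y)&<1&&\text{if $P_1$ is short,}\\
m(p_2)+m(y)&<1+o&&\text{if $P_1$ is long.}
\end{aligned}
\end{equation}

We shall find a good triple $(p_1',p_2',y')$ of summands of $p_1,p_2,y$. The complements $p_1'',p_2'',y''$, of mass $M$ say, will satisfy $R(y'')=0$ and
\begin{equation}\label{rest}
\begin{aligned}
m(p_1'')+m(p_2'')+m(y'')&\leq M&&\text{if $P_1$ is short,}\\
m(p_2'')+m(y'')&<M+o&&\text{if $P_1$ is long.}
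\end{aligned}
\end{equation}

Let us see first that this suffices. We may assume that $M>0$. If $P_1$ is long, replace $p_1''$ by $(p_2''\circ y'')^{-1}$, whose largest entry is less than $o$. In both cases $p_1'',p_2'',y''$ are now compatible. Choose large approximating matrices with $u_1u_2u_3=1$. Since $R(y'')=0$, we may build $u_3$ from Jordan blocks which occur in $y''$, so that $(1-\tau)M\tp(u_3)$ is a summand of $y''$. Here $\tau>0$ is small and fixed. Apply Lemma \ref{steer} to $P_1$ with $u_1$, and to $P_2$ with $u_2$. After removing the summands $(1-\tau)M\tp(u_i)$ we are left with a triple within $O(\tau)$ of $(p_1',p_2',y')$, and this triple is good. Now use Lemma \ref{good}(iii) and (iv).

It remains to choose the summands. Let $\delta>0$ be small. If $R=0$, take $(\reg,\reg,\delta y)$, which is good by Lemma \ref{good}(ii). Then \eqref{rest} follows from \eqref{slack}. Assume from now on that $R>0$.

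\emph{Cases (A1) and (A2).} Here $\nu(y)>\sigma_4$, so
$$m(p_2)-\nu(p_2)\geq1-2\sigma_4>1-2\nu(y)\geq R.$$
We also have $R(p_1)\geq R$. In (A1) this follows from Lemma \ref{merge} and $\sigma_2\geq R$. In (A2) we have $\sigma_3>1/3$, so $R(p_1)>2/3$, while $R<1-2\sigma_2<1/3$.

Take $p_1'$ and $y'$ regular of mass $R$. Let $p_2'$ consist of a leading scalar summand of mass $R-\delta$ and a regular one of mass $\delta$. This triple is good by Lemma \ref{good}(ii). We have $M=1-R$ and $m(p_2'')=m(p_2)-R+\delta$, so \eqref{rest} follows from \eqref{slack}.

\emph{Case (B) with $P_1$ long.} Now $p_2$ is pure. Proceed as before, giving the scalar part of $p_2'$ the mass $\min(R-\delta,m(p_2))$. If the minimum is $m(p_2)$, then $m(p_2'')=0$ and \eqref{rest} is clear.

\emph{Case (B) with $P_1$ short.} Both $p_i$ are pure, and $R(p_i)\geq2\sigma_5\geq2R$. Since $\sigma_5\leq1/2$, we have $m(y)-\nu(y)\geq\sigma_5-\nu(y)\geq R$. Let $y'$ consist of the regular part of $y$ and a leading scalar summand of mass $R$. Choose $a_i\in[0,m(p_i)]$ with
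$$a_1+a_2=\min\big(R-\delta,\ m(p_1)+m(p_2)\big).$$
Let $p_i'$ be the summand of $p_i$ of mass $2R$ with $m(p_i')=a_i$. The numbers $\gamma_i$ of the triple are $a_1/2R$, $a_2/2R$ and $1/2$. Their sum is less than $1$ and the sum of their squares is less than $1/2$. So the triple is good by Lemma \ref{good}(i).

Here $M=1-2R$ and $m(y'')=m(y)-R$. If $a_1+a_2=R-\delta$, then \eqref{rest} follows from \eqref{slack}. Otherwise it follows from $m(y)+R\leq1$.
\end{proof}

\begin{proposition}\label{three}
If $\sum_{i=1}^k(1-c(x_i))>3$, then $(x_1,\ldots,x_k)$ is good.
\end{proposition}

\begin{proof}
We use induction on $k\geq4$. If $k=4$, then $\sum\gamma_i^2<1$ and so $\sum\gamma_i<2$. Thus Lemma \ref{good}(i) applies.

Let $k\geq5$. Replacing two types by their $\circ$-product preserves $\sum(1-c(x_i))$ if one of them is scalar. The same holds if both are quadratic: entries $(1-b,b)$ and $(1-s,s)$, with $s\leq b\leq1/2$, give entries $(1-b-s,b-s)$. By Lemmas \ref{merge} and \ref{good}(iii), we may therefore assume that $\sigma_k>0$ and that at most one $x_i$ is quadratic.

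Suppose that $\sum\sigma_i>2$. Replace the last two types by their $\circ$-product, reorder, and repeat until five types remain. The new types are not quadratic. The inequality $\sum\sigma_i>2$ persists, because if a long pair is merged then at least four other $\sigma_i$ exceed $1/2$. So Proposition \ref{five} applies.

Suppose now that $\sum\sigma_i\leq2$. Put $y=x_k$ and $s=\sigma_k$. We have $\sigma_{k-1}\leq1/2$, and $m(x_i)\geq s$ for $i\geq2$. We shall choose another member $z$ of the tuple, with $b=\sigma(z)$, a number $d\in[0,s]$ and a type $z'$ of mass $1-d$, with the following properties:
\begin{enumerate}
\item[(a)] $v\oplus z'\in z*y$ for every type $v$ of mass $d$;
\item[(b)] $c(z)+c(y)-c(z')-1+2d(b+s-d)\geq0$;
\item[(c)] the other $k-2$ types have $m(x_i)\geq d$.
\end{enumerate}

Assume that this has been done. From each of the other types remove the summand $v_i=x_i[t_i]$ of mass $d$, leaving $x_i'$. With $m_i=m(x_i)$ we have
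\begin{equation}\label{fill}
c(x_i)-c(x_i')\geq2t_id+(m_i-t_i)^2\geq2m_id-d^2.
\end{equation}
Also $\sum m_i\geq k-4+b+s$, the sum being over these $k-2$ types. Together with (b), this gives
$$(k-4)(1-d)^2-c(z')-\sum c(x_i')\geq k-3-\sum_{i=1}^kc(x_i)>0.$$
By induction, the tuple consisting of $z'$ and the $x_i'$ is good. Since goodness is open, we may shrink the $v_i$ slightly so that $v_i=d'\tp(u_i)$ for matrices $u_i$ of a common size. Apply (a) with $v=d'\tp\big((\prod u_i)^{-1}\big)\oplus\reg$. The proposition then follows from Lemma \ref{good}(iii) and (iv).

In choosing $z$ we write $\lambda$ for the leading eigenvalue of $y$.

\emph{Case 1: $m(x_1)\geq s$.} Take $z=x_{k-1}$, and let $\nu_j$ be its entries other than the leading one. Let $t_0\geq0$ be minimal with $R(z)+\sum\min(\nu_j,t_0)\geq s$. Write $z=z_1\oplus z_2$, where $z_1$ has mass $2s$, leading entry $s$ and other entries $\min(\nu_j,t_0)$. The complement is a type because $b\leq1/2$. We have $\nu(z_1)=t_0$.

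Put $t=\min(t_0,\nu(y))$, $d=s-t$ and $z'=\lambda z_2\oplus\reg$. Then (c) is clear, and (a) follows from Lemma \ref{desc}(i) for $z_1$ and $y\langle2s\rangle$. If $t_0>0$, then $\sum(\nu_j-t_0)_+=b-s$. So in any case
$$c(z)-c(z')\geq2(1-b)s-s^2+t^2+2t(b-s),\qquad c(y)\geq(1-s)^2+t^2.$$
The left side of (b) is therefore at least $2t(b-s+t)-2(b-d)(s-d)$, which is $0$.

\emph{Case 2: $m=m(x_1)<s$.} Here $1-s+4s<\sum\sigma_i\leq2$, so $s<1/3$. Take $z=x_1$ and $d=s$. Write $z=z_1\oplus z_2$, where $z_1$ has mass $3s$ and contains the summand $z[t]$ of mass $m$. Put $z'=\lambda z_2\oplus\reg$. Then (c) holds, and (a) follows from Lemma \ref{desc}(ii) for $z_1$ and $y\langle3s\rangle$. As in \eqref{fill}, $c(z)-c(z')\geq m^2$. The left side of (b) is at least
$$m^2+(1-s)^2-1+2s(1-m)=(m-s)^2\geq0.\qedhere$$
\end{proof}

Suppose now that the covering statement fails, for some $\epsilon$, along a sequence of classical simple groups of one kind with $n\to\infty$. Lift the classes to elements $g_i\in\Omega$. Fix $\eta$ much smaller than $\epsilon$ and put $s_i=n-m(g_i)$.

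If $s_i\leq\eta n$, then $g_i$ is scalar on a non-degenerate subspace (a direct summand, in the linear case) of codimension at most $2s_i$. Moreover $|g_i^\Omega|\leq\bq^{(2+o(1))ns_i}$. In the linear case this follows by counting matrices of rank $s_i$. In the other cases an isometry $h$ is determined by the image of $h-1$ and its Wall form \cite{W}.

Collect these classes into batches for which $s=\sum s_i$ lies between $\eta n$ and $2\eta n$, and discard the incomplete batch. Placing the members of a batch on mutually orthogonal subspaces, we get an element $g$ of their product with $m(g)=n-s$. It satisfies
$$1-c(g)/n^2\geq2(1-2\eta)s/n.$$
Replace each batch by this element.

We now have $\sum(1-c(g_i)/n^2)>3+\epsilon/2$, and each term is at least $\eta$ since $c(g)\leq n\,m(g)$. After discarding factors we may assume that $k$ is bounded, and hence constant along the ultrafilter.

By assumption some $g\in\Omega$ is not in $g_1^\Omega\cdots g_k^\Omega$. As $\Omega$ has $\bq^{O(n)}$ classes, the set $g^{-1}g_1^\Omega$ contains an element $g_1'$ with $c(g_1')\leq c(g_1)+O(n)$. The tuple $(g_1',g_2,\ldots,g_k)$ is admissible and not solvable. But its types satisfy the hypothesis of Proposition \ref{three}. This is a contradiction.

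\section{Sharpness of the exponent}

Finally we show that the number $3$ in Theorem \ref{main} cannot be decreased.

In $\Alt(n)$ take one class with at most two cycles, and $\lfloor(n-3)/2\rfloor$ copies of the class of double transpositions. The product of the sizes is $|G|^{3-o(1)}$. A product of that many double transpositions has at least three cycles, so the identity is not in the product of these classes.

In a classical group take a regular unipotent element $g$, so that $m(g)\leq2$ and $c(g)=O(n)$. Take also $\lfloor(n-3)/e\rfloor$ copies of the class of $\omega$, which has size $\bq^{2en-O(1)}$. The product of the sizes of the corresponding classes of $G$ is $\bq^{3n^2-O(n)}=|G|^{3-o(1)}$. A product of that many conjugates of $\omega$ fixes a subspace of dimension $3$ pointwise. So it is not a scalar multiple of a conjugate of $g^{-1}$, and again the identity is missed.

The proof of Theorem \ref{main} is complete.

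\end{document}
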